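# Exploiting a Mean-Based Learner Is Undecidable, and Approximating the Value Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Schneider and Sivan expressed the best long-run payoff against a mean-based learner, such as Hedge, as the value of a control problem. They asked whether this problem can be solved at all, and conjectured that optimal policies have a short description. We show that it is undecidable whether the value exceeds the Stackelberg value, even for one fixed 102×37 learner matrix. The value can nevertheless be approximated to any accuracy in polynomial space, and approximation is PSPACE-hard already at inverse-polynomial accuracy. The conjecture is false.

## 1. Problem and results

An optimizer with $m$ actions plays $T$ rounds against a learner with $n\ge2$ actions. Their payoff matrices are $A,B\in[-1,1]^{m\times n}$. The learner's *state* $u\in\mathbb R^n$ lists the cumulative payoffs of its actions. The learner is *mean-based* [BMSW] if, for some $\gamma=o(1)$, any action trailing the leader by more than $\gamma T$ is played with probability at most $\gamma$.

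The control problem of [DSS, §4.2] is as follows. Let $C_j=\{u:u_j=\max_k u_k\}$. A *step* from $u$ is a pair $(z,j)$ with $z\in\mathbb R^m_{\ge0}$ such that $u$ and the new state $u+B^\top z$ both lie in $C_j$. The step has *label* $j$, *duration* $\|z\|_1$ and *reward* $z^\top Ae_j$. A *path* is a finite sequence of consecutive steps. Define

$$U^*=\sup\{\text{reward}/\text{duration}:\text{ paths from }0\text{ of positive duration}\}.$$

Let $U_K$ be the same supremum over paths with at most $K$ steps. Then $U_1$ is the Stackelberg value $V$.

States matter only modulo $\mathbf 1=(1,\dots,1)$, and $\equiv$ denotes equality modulo multiples of $\mathbf 1$. As in [DSS], we assume throughout that the rows of $B$ positively span $\mathbb R^n$; spanning modulo $\mathbf 1$ suffices. Put

$$\kappa=\sum_j\min\{\|z\|_1:z\ge0,\ B^\top z\equiv e_j\},\qquad \operatorname{sp}(v)=\max_k v_k-\min_k v_k .$$

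Any displacement $v$ can be produced in time at most $\kappa\operatorname{sp}(v)$. For rational $B$, linear programming computes $\kappa$ in polynomial time.

### Previous work

[DSS] ask how to solve the control problem, "or whether the optimal solution is even computable". They conjecture that $U^*$ is the average reward of a path with at most $n$ steps that either starts at $0$, or leads from some state $u$ to $\lambda u$ with $\lambda\ge1$.

The strongest known lower bounds are NP-hardness results for finite horizons.

- Assos, Dagan and Daskalakis [ADD] proved hardness against fictitious play. Ahmadi et al. [ABCD] strengthened the gap.
- Assos, Dagan and Rajaraman [ADR] obtained an additive $\Omega(T)$ gap against Hedge.
- Su and Vlatakis-Gkaragkounis [SV] extended that gap to mixed strategies and to mean-based learners satisfying a rate condition.
- Overman [O] proved hardness against replicator dynamics in rank-one games.

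These results leave open the computability of $U^*$, which is a limit over all horizons. To my knowledge, no algorithm was known even for approximating it in general.

### New results

**Theorem 1.** There is a fixed rational $102\times37$ matrix $B$ for which the following problem is undecidable: given a rational $A$ with $V=0$, is $U^*>0$?

**Theorem 2.** Let $0<\varepsilon\le1$.

1. $U_K\ge U^*-\varepsilon$ for some $K=O(n^2\kappa/\varepsilon)^{n-1}$.
2. $U^*$ can be approximated within $\varepsilon$ in space polynomial in the input length and $\log(1/\varepsilon)$. An $\varepsilon$-optimal path can be found in time $(n\kappa/\varepsilon)^{O(n^2)}\cdot\mathrm{poly}(\text{input length})$.

**Theorem 3.** It is PSPACE-hard to distinguish $U^*=0$ from $U^*\ge1/(200n^7)$, even when $V=0$, $\kappa\le n$, $m=O(n^2)$, and $B$ has entries in $\{0,\pm\frac12,\pm1\}$.

The *mean-based menu* of $B$ is the closed convex hull of the joint action distributions of paths from $0$. Its support function is $A\mapsto U^*$. It was introduced in [ACS], where polytopal menus play a central role.

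**Theorem 4.** There is a fixed $B$ with 17 columns for which the conjecture of [DSS] fails, even with $n$ replaced by any constant. The mean-based menu of this $B$ is not semialgebraic, so it is not a polytope.

All our hard games satisfy the spanning assumption and have no weakly dominated learner action. Proposition 5 shows that $U^*$ is exactly the long-run value against Hedge. Hence **no algorithm decides whether Hedge can be exploited for $\Omega(T)$ more than the Stackelberg payoff in a given game.**

Theorem 3 has an inverse-polynomial gap, so it does not subsume the constant-gap NP-hardness of [ADR, SV]. I do not settle the complexity at constant accuracy.

### The idea

Zhang, Ma and Mazumdar [ZMM] steer a learner with unknown payoffs using two observations. First, the dual state of mirror ascent moves by the played row of $B$, modulo $\mathbf 1$. Second, a point on the boundary of a best-response region can be replaced by a *pessimistic* point with a margin, at a cost linear in the margin. They use these observations to read $B$ and then commit to one action.

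Our construction has similar ingredients, but it writes to the learner. The amounts by which its actions trail the leader become registers, and best-response regions become zero tests. Margins make the resulting programs executable against a real learner. Margins also let us delete trailing actions in the proof of Theorem 2.

Undecidability is known for reachability in uncontrolled replicator dynamics [AFP] and in continuous vector addition systems with zero tests (see [Bal]). Those systems obey their rules exactly. Our optimizer may break any rule at a finite price, and it also chooses the scale of the computation. The main work is to show that this never pays. Auxiliary learner actions that police the optimizer appear in [ADR, SV], and a setup action that fixes the scale appears in [SV].

## 2. The value against Hedge

Hedge plays $\operatorname{softmax}(\eta u)$ in state $u$. Part 1 below is due to [DSS]; we prove it with margins.

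**Proposition 5.**

1. For every $\varepsilon>0$, a fixed sequence of pure actions earns at least $(U^*-\varepsilon)T-o(T)$ against every mean-based learner.
2. Against Hedge with $\eta\to0$ and $\eta T\to\infty$, the optimal expected payoff is $U^*T+o(T)$. This holds for adaptive optimizers, pure or mixed.

*Proof.* (1) Take a $K$-step path of duration 1 and reward above $U^*-\varepsilon/2$. Before each step with label $j$, move the state by $\delta e_j$; after the step, move it by $-\delta e_j$. This adds time at most $2K\kappa\delta$. During each original step, its label now leads by $\delta$.

Rescale to duration $T$. In round $t$, play any row whose count so far is below its continuous count at time $t$. No count then exceeds its target by more than 1, so the count vector stays within $2m$ of the target in $\ell_1$. For large $T$ the leads exceed $\gamma T$, and the learner plays the intended label with probability at least $1-n\gamma$. Taking $\delta$ small proves the claim.

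(2) Hedge is mean-based with $\gamma=(\eta T)^{-1/2}$, which gives the lower bound.

For the upper bound, fix any realized sequence of optimizer actions. Let $x(t)$ be the corresponding piecewise constant control and $u(t)$ the linearly interpolated state. Since $\|\operatorname{softmax}(v)-\operatorname{softmax}(v')\|_1\le\operatorname{sp}(v-v')$, the payoff against Hedge's distributions is at most

$$2\eta T+\int_0^T x(t)^\top A\operatorname{softmax}(\eta u(t))\,dt .$$

Let $g$ have independent standard Gumbel coordinates. By the Gumbel-max identity, $\operatorname{softmax}(\eta u)$ is the law of $\arg\max(u+g/\eta)$. So the integral is the expected reward of the path $u(t)+g/\eta$, subdivided at cell boundaries.

Prepend a step from $0$ to $g/\eta$, of duration $\tau\le\kappa\operatorname{sp}(g)/\eta$. The definition of $U^*$ then bounds that reward by $U^*(T+\tau)+\tau\le U^*T+2\tau$. Finally, $\mathbb E\tau=O(1/\eta)=o(T)$. ∎

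## 3. Programs as games

Define the *registers* $r_k=\max_l u_l-u_k\ge0$. A step with label $j$ has $r_j=0$ at both ends.

An *instruction* has a *guard* $j\in[n]$, an *effect* $v\in[-1,1]^n$ with $v_j=0$, and a *gain* $a$. Given a finite set of instructions and a penalty $P\ge\max|a|$, form the following game.

| Row | Row of $B$ | Row of $A$ |
|---|---|---|
| instruction $(j,v,a)$ | $-v$ | $a$ in column $j$, and $-P$ elsewhere |
| unit row $k\in[n]$ | $e_k$ | $-P$ everywhere |
| idle row | $-\mathbf 1$ | $0$ everywhere |

We divide $A$ by $P$ at the end; rewards below are computed before this division. The last two kinds of rows positively span $\mathbb R^n$, and $\kappa\le n$. Each learner action is the unique best response to its unit row. The idle row gives $U^*\ge V\ge0$.

In a step with label $j$, a row $b$ of $B$ changes $r$ at rate $b_j\mathbf 1-b$. For an instruction with guard $j$ this rate is its effect $v$, and we call such a use *legal*. The idle row does nothing. Every other use is a *fault*. Per unit time, a fault costs $P$ and changes $r$ by at most $2n$ in $\ell_1$.

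*Instant* $s$ means the end of step $s$. For every path,

$$r^s-r^{s-1}=(\text{legal effects in step }s)+\xi^s,$$

where $\xi^s$ is the effect of the faults. With $D=\sum_s\|\xi^s\|_1$,

$$\text{reward}\le(\text{legal gains})-\frac{P}{2n}D.\tag{1}$$

From now on, the time spent on an instruction counts only legal uses.

Conversely, start at $r=0$ and run instructions one at a time, each while its guard is zero, keeping all registers nonnegative. This gives a path from $0$ with no faults, with state $u=-r$.

## 4. Undecidability

A probabilistic automaton has stochastic $d\times d$ matrices $M_\sigma$ for $\sigma\in\Sigma$, a starting distribution $\alpha$ (a row vector), and an output vector $f\in[0,1]^d$. For a word $w=\sigma_1\cdots\sigma_k$, let $p(w)=\alpha M_{\sigma_1}\cdots M_{\sigma_k}f$. The word is *accepted* if $p(w)>1/2$.

**Fact** (Rote [R, Theorem 2(b)]). There are five fixed rational stochastic $6\times6$ matrices and a fixed rational $\alpha$ such that it is undecidable, given a rational $f\in[0,1]^6$, whether some word is accepted.

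### The program

Assume $d\ge2$. The *modes* are the letters of $\Sigma$ and two further symbols, *back* and *cash*. There are *data registers* $X_1,\dots,X_d,Y_1,\dots,Y_d$.

A control graph has the modes and $2(d-1)$ further nodes as vertices. Each edge is guarded by a data register:

$$\sigma\xrightarrow{X_1}p_1\xrightarrow{X_2}\cdots\to p_{d-1}\xrightarrow{X_d}\text{back}\xrightarrow{Y_1}p'_1\xrightarrow{Y_2}\cdots\to p'_{d-1}\xrightarrow{Y_d}\sigma'.$$

Here $\sigma$ ranges over $\Sigma$ and $\sigma'$ over $\Sigma\cup\{\text{cash}\}$. Consecutive edges have different guards, and cash is a sink.

The other registers are a clock $c$, a register $\mathrm{tok}_q$ for each vertex $q$, and a register $\mathrm{lock}_q$ for each mode $q$. In the table, register names stand for unit vectors. **Every instruction except load also adds 1 to $c$.**

| Instruction | Guard | Effect | Gain |
|---|---|---|---|
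| load | $c$ | $\sum_i\alpha_iY_i+\mathrm{tok}_{\rm back}+\sum_{q\ne\rm back}\mathrm{lock}_q$ | $-1/2$ |
| $(\sigma,i)$ | $\mathrm{lock}_\sigma$ | $-X_i+\sum_l(M_\sigma)_{il}Y_l$ | 0 |
| $(\text{back},i)$ | $\mathrm{lock}_{\rm back}$ | $-Y_i+X_i$ | 0 |
| $(\text{cash},i)$ | $\mathrm{lock}_{\rm cash}$ | $-X_i$ | $f_i$ |
| edge $q\to q'$ | guard of the edge | $-\mathrm{tok}_q+\mathrm{tok}_{q'}+\mathrm{lock}_q-\mathrm{lock}_{q'}$ | 0 |

Lock terms are omitted for vertices that are not modes. Set $P=42n$, so the last term of (1) is $21D$.

**Completeness.** Suppose $w=\sigma_1\cdots\sigma_k$ is accepted. Load for one unit of time. Then visit the modes

$$\text{back},\ \sigma_1,\ \text{back},\ \dots,\ \sigma_k,\ \text{back},\ \text{cash}.\tag{2}$$

When the whole token is at a mode, its lock is zero, so we can empty the mode's source registers. Once they are empty, we can move the token along the $d$ edges to the next mode. The total reward is $p(w)-1/2>0$.

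**Lemma 6 (soundness).** If a path from $0$ has positive reward, then it spends positive time on load, and some word is accepted. The word can be taken shorter than the number of steps after the last step labelled $c$.

*Proof.* Let $\omega$ be the total load time. Let $s_0$ be the last step labelled $c$, or $0$ if there is none.

*Initialization.* The clock is zero at instant $s_0$, and only faults decrease it. So the time spent on instructions other than load up to $s_0$ is at most $D_0=\sum_{s\le s_0}\|\xi^s\|_1$. Their effects have $\ell_1$ norm at most 4. Hence $r^{s_0}=\omega v_{\rm load}+\zeta$ with $\|\zeta\|_1\le5D_0$. Put

$$E=\|\zeta\|_1+\sum_{s>s_0}\|\xi^s\|_1\le5D .$$

Legal instructions other than load and cash preserve the sum of the data registers. So the total cash time is at most $\omega+D$. If $\omega\le4E$, the gains are at most $21D$ and the reward is nonpositive by (1). Therefore $\omega>4E$, and in particular $\omega>0$.

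*The control graph is obeyed.* After $s_0$, legal instructions preserve $\sum_q\mathrm{tok}_q$, and they preserve $\mathrm{tok}_q+\mathrm{lock}_q$ for each mode $q$. Thus at all instants from $s_0$ on,

$$\sum_q\mathrm{tok}_q\le\omega+E,\qquad \mathrm{tok}_q+\mathrm{lock}_q\ge\omega-E .$$

Call a mode $q$ *open* when $\mathrm{tok}_q\ge\omega-E$. The mode back is open at $s_0$. A *data step of mode $q$* is a step after $s_0$ labelled $\mathrm{lock}_q$. The mode $q$ is open at both ends of such a step.

Suppose $q$ is open at instant $a\ge s_0$ and $q'$ is open at instant $b\ge a$. We claim there is a walk from $q$ to $q'$ whose edges can be assigned strictly increasing steps in $(a,b]$, each labelled by the guard of its edge.

Let $H_a=\{q\}$. Obtain $H_s$ from $H_{s-1}$ by adding the heads of all edges whose tail is in $H_{s-1}$ and whose guard is the label of step $s$. Since consecutive edges have different guards, no edge legal in step $s$ leaves $H_s$. So the token mass in $H_s$ at instant $s$ is at least the mass in $H_{s-1}$ at instant $s-1$, minus $\|\xi^s\|_1$.

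The mass in $H_b$ at instant $b$ is therefore at least $\omega-2E$. If $q'\notin H_b$, the total token mass would be at least $2\omega-3E>\omega+E$. So $q'\in H_b$, which proves the claim.

Apply the claim from $s_0$ to the first data step, and between consecutive data steps. This gives one timed walk from back that sits at $q$ during every data step of mode $q$. There is a data step of mode cash, since otherwise the gains would be at most $D$. Hence the walk visits modes in the order (2) for some word $w=\sigma_1\cdots\sigma_k$, and $k$ is less than the number of steps after $s_0$.

*The data are processed correctly.* Number the visits in (2) by $v=0,\dots,2k+1$. Let the row vector $a_v\ge0$ record the legal withdrawals from the source registers during visit $v$. For $v\le2k$ the resulting deposits are $a_vQ_v$, where $Q_v$ is $I$ or $M_\sigma$ according to the mode.

Between visits $v$ and $v+1$, each source register of visit $v$ guards an edge of the walk. It is zero at the step assigned to that edge; call this step its *test*.

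Follow a source register of visit $v$ from its test after visit $v-2$ to its test after visit $v$. For $v\le1$ start at $s_0$ instead, and for $v=2k+1$ stop at the end of the path. Its only legal changes in this window are the deposits of visit $v-1$ and the withdrawals of visit $v$. Since registers are nonnegative, we get, coordinatewise,

$$a_0\le\omega\alpha+\delta_0,\qquad a_v\le a_{v-1}Q_{v-1}+\delta_v\quad(v\ge1).$$

Here $\delta_v$ collects the faults in these windows, and also the relevant entries of $\zeta$ when $v\le1$. The windows of any one register are disjoint, so $\sum_v\|\delta_v\|_1\le E$.

The $Q_v$ are stochastic and $f\in[0,1]^d$, so $a_{2k+1}f\le\omega p(w)+E$. Cashing up to $s_0$ earns at most $D$. By (1),

$$0<\text{reward}\le\omega\,(p(w)-\tfrac12)+6D-21D .$$

Hence $w$ is accepted. ∎

**Proof of Theorem 1.** By completeness and Lemma 6, $U^*>0$ if and only if some word is accepted. Lemma 6 also excludes one-step paths of positive reward, so $V=0$. The vector $f$ enters only $A$.

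For Rote's automaton there are $12+17+7+1=37$ registers. The rows are one load, 42 data instructions, 21 edges, 37 unit rows and the idle row, 102 in all. ∎

**Proof of Theorem 4.** Take one letter, three states and $\alpha=(\frac12,\frac12,0)$. States 1 and 2 stay put with probabilities $\frac12$ and $\frac14$, and otherwise move to the absorbing state 3. The game has 17 registers. The word of length $k$ has $p-\frac12=g(2^{-k})$, where

$$g(t)=f_3-\tfrac12+\tfrac12(f_1-f_3)t+\tfrac12(f_2-f_3)t^2 .$$

Every polynomial of degree at most two with small coefficients arises from some $f$.

Given $K$, choose $g(t)=\epsilon(2^{-K}-t)$ with $\epsilon>0$ small. Exactly the words longer than $K$ are accepted. So $U^*>0$, while $U_K=0$ by Lemma 6.

Suppose a path with at most $K$ steps from $u$ to $\lambda u$, with $\lambda\ge1$, had positive reward. Go from $0$ to $u$ in one step using only unit rows, and append successive scaled copies of the path until the total reward is positive. Either the result never loads, or fewer than $K$ steps follow its last step labelled $c$. Both cases contradict Lemma 6. This refutes the conjecture.

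Now suppose the menu were semialgebraic. The matrix $A$ is affine in $f$, so by Tarski–Seidenberg the set of small $g$ with $U^*\le0$ would be semialgebraic. This set is defined by the inequalities $g(2^{-k})\le0$ for $k\ge0$. Near $g=-\epsilon(t-2^{-k})^2$, only the $k$-th inequality matters. So its boundary contains open pieces of infinitely many planes. But the boundary of a semialgebraic set lies in the zero set of a nonzero polynomial, a contradiction. ∎

## 5. Approximation in polynomial space

For nonempty $S\subseteq[n]$, an *$S$-path* is defined like a path, except that labels lie in $S$ and need only maximize the state over $S$. Its *score* is its reward plus its duration. Every step has nonnegative score.

Set $k=\lceil20n\kappa/\varepsilon\rceil$, $\delta=10\kappa/k\le\varepsilon/(2n)$ and $F=(n+3)(k+3)$.

**Lemma 7.** Every $S$-path of duration $\tau$ can be replaced by an $S$-path with the same endpoints modulo $\mathbf 1$, no smaller score, at most $F^{|S|-1}$ steps, and duration at most $(1+\delta)^{|S|-1}\tau$.

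*Proof.* We use induction on $|S|$. If $|S|=1$, merge all steps. Otherwise delete the steps of zero duration, and put $\rho(u)=\max_Su-\min_Su$.

Cut the path into consecutive *pieces*, subdividing steps when needed. A piece starting at $u$ runs for time $\rho(u)/5$ or to the end of the current step, whichever is later, unless the path ends first. There are finitely many pieces; let them start at $u^1,\dots,u^p$. Then $\sum_{i<p}\rho(u^i)\le5\tau$.

*Simplify each piece.* A piece that starts at $u$ and has more than one step lasts at most $\rho(u)/5$, and has $\rho(u)>0$. Let $j$ minimize $u$ over $S$. Differences of coordinates change at rate at most 2. So along any motion from $u$ lasting at most $2\rho(u)/5$, action $j$ stays strictly behind the initial leader in $S$.

The piece is thus an $(S\setminus\{j\})$-path, and we replace it by induction. Since $(1+\delta)^n<2$, the same margin shows that the replacement is an $S$-path. Every piece now has at most $F^{|S|-2}$ steps.

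*Create loops.* Call a state *flat* if $\rho=0$. As in the shifting technique of [HM], choose a residue class modulo $k$ of indices $i<p$ on which $\sum\rho(u^i)\le5\tau/k$.

At each chosen $u^i$, insert a two-step detour. The first step raises all coordinates in $S$ to $\max_Su^i$, and the second reverses this displacement. Both are labelled by a maximizer of $u^i$ over $S$. The detours do not lower the score, and their total duration is at most $10\kappa\tau/k=\delta\tau$. The new duration is at most $((1+\delta)^{|S|-2}+\delta)\tau\le(1+\delta)^{|S|-1}\tau$.

Cut the path at the flat midpoints of the detours. This gives an initial part, a final part, and *loops* between flat states. Each part contains at most $k+1$ pieces and two detour steps. If no index was chosen, the whole path is one such part.

*Keep few loops.* Validity of an $S$-path depends only on differences of coordinates in $S$, and is preserved by scaling. So any nonnegative multiple of a loop can be run from any flat state.

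Assign to each loop its displacement modulo $\mathbf 1$, its score and its duration. This is a vector in $\mathbb R^{n+1}$. By Carathéodory's theorem for cones, at most $n+1$ rescaled loops have the same total as all the loops together. After substituting them, the number of steps is at most

$$(n+3)\big((k+1)F^{|S|-2}+2\big)\le F^{|S|-1}.\qquad∎$$

**Proof of Theorem 2.** Apply Lemma 7 with $S=[n]$. The average score is at most 2, and it is multiplied by at least $(1+\delta)^{-n}\ge1-n\delta$. So the average reward falls by at most $2n\delta\le\varepsilon$. This proves part 1.

For part 2, we give a test for rational $\theta\in[-1,1]$ that accepts if $U^*\ge\theta+\varepsilon$, and accepts only if $U^*>\theta$. Let $K$ be the bound of part 1 for accuracy $\varepsilon/4$, and let $N=\lceil4K(4\kappa+1)/\varepsilon\rceil$.

Form a directed graph on the grid $\frac1N\mathbb Z^n\cap[-1,1]^n$. For grid points $u,u'\in C_j$, consider the linear program

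$$\max\{z^\top(Ae_j-\theta\mathbf 1):\ z\ge0,\ \|z\|_1\le2,\ B^\top z\equiv u'-u\}.$$

If it is feasible, add an edge $u\to u'$ whose weight is the optimum rounded down to a multiple of $1/N$. Accept if some walk from $0$ with at most $K$ edges has positive weight. Such a walk yields a path with average reward above $\theta$.

Conversely, suppose $U^*\ge\theta+\varepsilon$. Some path of duration 1 with at most $K$ steps has reward at least $\theta+\varepsilon/2$. Round all coordinates of its states down to the grid. Rounding is monotone, so it preserves membership in each $C_j$.

Each step's displacement can be corrected with extra time at most $2\kappa/N\le1$. This lowers the objective above by at most $4\kappa/N$. The resulting walk has weight at least $\varepsilon/2-K(4\kappa+1)/N>0$.

The walk can be guessed edge by edge in polynomial space, so Savitch's theorem gives a deterministic polynomial-space test. Alternatively, dynamic programming finds the walk in the stated time. Bisection on $\theta$, with $\varepsilon$ reduced by a constant factor, finishes the proof. ∎

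## 6. PSPACE-hardness

A *stochastic formula* is a CNF $\varphi(x_1,\dots,x_h)$ with a set $J\subseteq[h]$ of random indices. The variables are set in order. Those in $J$ are fair coins, and the others are chosen by a player who sees all earlier values. The *value* is the maximum probability of satisfying $\varphi$.

**Fact.** It is PSPACE-hard to distinguish value 1 from value at most $1/2$.

This is IP = PSPACE with public coins and perfect completeness [Sh], with the verifier's final check encoded as a CNF using extra chosen variables; see also [CFLS]. By appending a dummy coin, assume $h\in J$ and $h\ge2$.

### The program

The registers are a clock $c$, a register $I_j$ for each $j\in J$, and *maze registers*. Maze registers are arranged in layers $1,\dots,L$, in this order:

1. An entry layer with one register.
2. For each $j\in J$ and $i<j$, a *memory layer* $(i,j)$ with two registers, marked $x_i$ and $\neg x_i$.
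3. For each clause, a *clause layer* with one register marked by each of its literals.
4. For each $j\in J$, a *balance layer* with two registers, marked $x_j$ and $\neg x_j$. Call the first $b_j$.
5. An exit layer with one register $o$.

Let layer 0 be $\{c\}$. The instructions are:

- **Load.** The guard is $c$. Add 1 to every maze register and $\frac12$ to every $I_j$.
- **Advance** from $p$ in layer $l-1$ to $q$ in layer $l$. The guard is $p$. Subtract 1 from $q$. Add 1 to every register in a layer after $l$ whose mark negates that of $q$. If $q=b_j$, subtract 1 from $I_j$. If $p\ne c$, add 1 to $c$.
- **Forget.** The guard is $I_j$. Subtract 1 from one register of a layer $(i,j)$, and add 1 to $c$.
- **Clean.** The guard is $o$. Subtract 1 from $c$, or from one register of a clause or balance layer.

Let $\beta=1/(2h^2(L+2)+1)$. The *base gain* is $L+\beta$ for load, $-1$ for advance, and 0 otherwise. The actual gain of an instruction with effect $v$ is its base gain minus $8L\sum_kv_k$. Set $P=32nL$. The game has $O(n^2)$ rows.

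Informally, a trip through the maze is profitable only if it spells a satisfying assignment. The memory layers let variables before $x_j$ change cheaply only when $I_j=0$, that is, when both values of $x_j$ have been used equally.

### Completeness

Suppose the value is 1, and fix a winning strategy. Go through all coin outcomes in lexicographic order. For each resulting assignment, do the following.

1. Load for one unit of time.
2. Advance through all layers, for one unit each, using only true literals.
3. For each $j$ with $I_j=0$, empty all layers $(i,j)$ by forgetting.
4. Empty the clock and the clause and balance layers by cleaning.

After each trip, $2I_j$ is the number of trips so far with $x_j=0$ minus the number with $x_j=1$. This is nonnegative. It is zero at the end, and whenever a coin before $j$ is about to change.

Hence layer $(i,j)$ is emptied whenever $x_i$ is about to change. Among maze registers, advances raise only false literals. So each register we advance into holds exactly 1, and all guards are satisfied.

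All registers end at zero, so the terms $8L\sum_kv_k$ cancel. The reward is $\beta$ per trip.

Loading and advancing take time $L+1$ per trip and add at most $(L+1)n$ to the registers. Forgetting and cleaning take, in total, at most twice the amount added. The average time per trip is thus at most $(L+1)(2n+1)$. Using $h\le n$ and $L+2\le n$, and dividing by $P$,

$$U^*\ge\frac{\beta}{P(L+1)(2n+1)}\ge\frac1{200n^7}.$$

### Soundness: a single pass

Take any path from $0$. The legal effects have total coordinate sum at least $\|r^{\rm end}\|_1-D$. By (1), the reward is therefore at most the base gains minus $8L(\|r^{\rm end}\|_1+D)$.

For the analysis, append an unlabelled step with no legal activity and fault $-r^{\rm end}$, followed by an empty step labelled $o$. With this fault included in $D$,

$$\text{reward}\le(\text{base gains})-8LD.\tag{3}$$

Cut the path into *passes* after every step labelled $o$. For a pass $\pi$, let $\omega$ be its load time, $a(q)$ its time spent advancing into $q$, and $D_\pi$ its share of $D$. Put

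$$W=\sum_qa(q)-L\omega,\qquad\Delta_\pi=W+8LD_\pi .$$

The base gain of the pass is $\beta\omega-W$. With $\Delta=\sum_\pi\Delta_\pi$, inequality (3) becomes

$$\text{reward}\le\beta\sum_\pi\omega_\pi-\Delta.\tag{4}$$

Call the pass *good* if $\omega>\Delta_\pi$. Its *weight* $\hat\omega$ is $\omega$ if it is good, and 0 otherwise.

Let $s_0$ be the end of the pass's last step labelled $c$, or the start of the pass if there is none. Cleaning occurs only in the last step of a pass. So the clock gives:

> **(∗)** Within the pass, up to $s_0$, the total time spent forgetting or advancing into layers $\ge2$ is at most $D_\pi$.

**Lemma 8.**

(a) $\Delta_\pi\ge4LD_\pi$. In particular, $0\le\omega-\hat\omega\le\Delta_\pi$.

(b) A good pass has a *route* $q_1,\dots,q_L$, with one register per layer, whose marks are consistent. They therefore define a satisfying assignment. Each memory register on the route is zero at some instant $t\ge s_0$ of the pass, with no forgetting between $s_0$ and $t$.

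(c) Let $\chi(q)=1$ if the pass is good and $q$ is on its route, and $\chi(q)=0$ otherwise. Then $|a(q)-\hat\omega\chi(q)|\le(L+1)\Delta_\pi$ for every maze register $q$.

*Proof.* If $\omega\le4D_\pi$, then $W\ge-L\omega\ge-4LD_\pi$. So (a) holds and the pass is not good.

Suppose $\omega>4D_\pi$. Consider the instants from $s_0$ to the start of the last step of the pass. By (∗), a register in a layer $\ge2$ can be zero at such an instant only if it has been legally lowered by at least $\omega-2D_\pi$ since $s_0$. For $I_j$ the corresponding amount is $\omega/2-2D_\pi>0$.

Let $t_l$ be the first of these instants at which some register of layer $l$ is zero, and call that register $q_l$. The instant $t_L$ exists, because the last step is labelled $o$.

Let $l^*$ be the last memory layer. Before the last step, a register in a layer $l>l^*$ is legally lowered only by an advance, whose guard in layer $l-1$ must already be zero. So $t_{l^*},\dots,t_L$ exist and strictly increase.

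Each $I_j$ is legally lowered only by an advance into $b_j$. After $s_0$, such a step cannot start before $t_{l^*}$. So all $I_j$ are positive from $s_0$ through $t_{l^*}$, and no forgetting occurs in that period. The preceding argument now applies to the memory layers too, giving $t_1<\dots<t_L$.

For $l\ge2$, the time spent advancing into $q_l$ between $s_0$ and $t_l$ is at least $\omega-2D_\pi$. Also $a(q_1)\ge\omega-D_\pi$. Hence $W\ge-2LD_\pi$, which proves (a).

Suppose $q_l$ and $q_{l'}$ have opposite marks, with $l<l'$. The advances into $q_l$ raise $q_{l'}$ by at least a further $\omega-2D_\pi$ before $t_{l'}$. Then $a(q_{l'})\ge2(\omega-2D_\pi)$, so $W\ge\omega-2(L+1)D_\pi$ and $\Delta_\pi\ge\omega$. Such a pass is not good. Every variable has a two-literal layer and every clause has a layer, so (b) follows.

For (c), first let the pass be good. The numbers $a(q)-\omega\chi(q)$ sum to $W$, and each is at least $-2D_\pi\chi(q)$. So each lies between $-2D_\pi$ and $W+2LD_\pi$, and has absolute value at most $\Delta_\pi$. If the pass is not good, then $a(q)\le L\omega+W\le(L+1)\Delta_\pi$. ∎

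A good pass needs advances with several different guards. So a one-step path has no good pass, and (4) gives $V=0$.

### Soundness: the coins are nearly fair

For a bit string $p$, let $\mu(p)$ be the total weight of good passes whose assignment begins with $p$.

**Lemma 9.** For each $j\in J$,
$$\sum_{p\in\{0,1\}^{j-1}}|\mu(p0)-\mu(p1)|\le2h(L+2)\Delta .$$

*Proof.* Group consecutive passes into *blocks*. A block ends at the last pass, and at every pass that has a step labelled $I_j$ after its instant $s_0$. For a block $\mathcal B$, write $D_{\mathcal B}$ and $\Delta_{\mathcal B}$ for the sums over its passes.

*The coin is balanced within blocks.* Only load raises $I_j$ legally. So if $\pi$ ends a block, then $I_j\le D_\pi$ at the end of $\pi$. The absolute values of the net legal changes of $I_j$ over the blocks therefore sum to at most $3D$.

Twice the legal change in one pass is $\omega-2a(b_j)$. By Lemma 8, this differs from $(-1)^{x_j}\hat\omega$ by at most $(2L+3)\Delta_\pi$; the latter term is read as 0 for a pass that is not good. Since $6D\le\Delta$,

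$$\sum_{\mathcal B}\Big|\sum_{\pi\in\mathcal B}(-1)^{x_j(\pi)}\hat\omega_\pi\Big|\le2(L+2)\Delta.\tag{5}$$

*Earlier variables are nearly constant within blocks.* Consider a block that has a good pass, and let $\pi^*$ be its last good pass. Fix $i<j$, and let $q$ be the register of layer $(i,j)$ on the route of $\pi^*$.

Follow $q$ from the start of the block to the instant given by Lemma 8(b), at which it is zero. In this period, $q$ is forgotten only up to the instant $s_0$ of each pass. By (∗), forgetting and faults together lower it by at most $2D_{\mathcal B}$. Memory registers are never cleaned. Thus

$$\sum_{\pi\in\mathcal B,\ \pi\le\pi^*}\big(\omega_\pi-a_\pi(q)\big)\le2D_{\mathcal B}\le\Delta_{\mathcal B}.$$

By Lemma 8(c), each summand is at least $\hat\omega_\pi(1-\chi_\pi(q))-(L+1)\Delta_\pi$. So the passes of $\mathcal B$ that disagree with $\pi^*$ on $x_i$ have total weight at most $(L+2)\Delta_{\mathcal B}$. Those that disagree on some variable before $x_j$ have weight at most $(h-1)(L+2)\Delta_{\mathcal B}$.

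A block contributes to the sum in the lemma at most its term in (5) plus twice this last weight. Summing over blocks proves the lemma. ∎

**Proof of Theorem 3.** It remains to show that $U^*=0$ when the formula has value at most $1/2$. Let $\operatorname{val}(p)\in[0,1]$ be the value after fixing the prefix $p$, and put

$$\Phi_j=\sum_{|p|=j}\mu(p)\operatorname{val}(p).$$

Let $Z$ be the total weight of all passes. Then $\Phi_0\le Z/2$. Also $\Phi_h=Z$, since every route satisfies $\varphi$.

For $j\notin J$ we have $\Phi_j\le\Phi_{j-1}$. For $j\in J$, Lemma 9 gives

$$\Phi_j-\Phi_{j-1}=\tfrac12\sum_{|p|=j-1}\big(\mu(p0)-\mu(p1)\big)\big(\operatorname{val}(p0)-\operatorname{val}(p1)\big)\le h(L+2)\Delta .$$

Hence $Z\le2h^2(L+2)\Delta$, and $\sum_\pi\omega_\pi\le Z+\Delta\le\Delta/\beta$. By (4), every path from $0$ has nonpositive reward. ∎
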